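\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dopt}{\mathrm{d}_{\mathrm{opt}}}
\newcommand{\HOM}{\textup{Max-Hom}}
\newcommand{\CSP}[1]{\textup{Max-}#1\textup{-CSP}}
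\DeclareMathOperator*{\EX}{\mathbb{E}}

\title{Degeneracy and Constant-Factor Approximation of Max-CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the classes of constraint graphs on which Max-CSPs, with arbitrary constraints and unbounded alphabets, have a constant-factor approximation. Assuming the Parameterised Inapproximability Hypothesis (PIH), a recursively enumerable class has one if and only if its degeneracy is bounded. This answers a question of Romero, Wrochna, and \v{Z}ivn\'y. The assumption cannot be weakened: we prove that the dichotomy is equivalent to PIH. The main step embeds any projection game into any graph of sufficiently large degeneracy, at a cost independent of the alphabet size. It also shows that, under PIH, a polynomial-time approximation scheme requires bounded expansion.

We then classify the maximum homomorphism problem for valued structures of bounded arity $r$, assuming the Strongish Planted Clique Hypothesis. On every recursively enumerable class of left-hand-side structures, level $r$ of the Sherali-Adams hierarchy is within a constant factor of any polynomial-time algorithm. A constant-factor approximation exists if and only if the class lies at bounded opt-distance from structures of bounded treewidth.
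\end{abstract}

\section{Introduction}

A maximum constraint satisfaction problem (Max-CSP) over a fixed alphabet, such as Max-Cut, is approximated within a constant factor by a random assignment. Over an unbounded alphabet this guarantee disappears, and no constant-factor approximation exists unless P${}={}$NP~\cite{Raz98}. It can be recovered by restricting the constraint graph. If the graph is a union of $d$ forests, then solving each forest exactly and keeping the best result gives a $d$-approximation. This paper is about the following question.

\begin{quote}
\centering\emph{Which structural restrictions make Max-CSPs approximable\\ within a constant factor?}
\end{quote}

We use the two problems studied by Romero, Wrochna, and \v{Z}ivn\'y~\cite{RWZ}. An instance of $\CSP{r}(\cG)$ consists of a graph $G$ from the class $\cG$, an alphabet for each vertex, and non-negative rational-valued constraints on cliques of at most $r$ vertices. The objective is the sum of the constraint values. The more general problem $\HOM(\cA,-)$ asks for the best value $\opt(\sA,\sC)$ of a map from a valued structure $\sA\in\cA$ to an arbitrary valued structure $\sC$ (see Section~\ref{sec:prelim}). As in~\cite{RWZ}, algorithms only need to estimate the optimum: a \emph{$\rho$-approximation} outputs a number between $\opt/\rho$ and $\opt$.

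Exact solvability is characterised by treewidth~\cite{GSS01,Grohe07,CRZ22}. For polynomial-time approximation schemes (PTASes), \cite{RWZ} gives a broad sufficient condition, treewidth-pliability. For constant factors, it observes that bounded degeneracy suffices and asks whether there is a dichotomy~\cite[Section~9]{RWZ}. (The \emph{degeneracy} of a graph is the largest minimum degree of a subgraph.) We show that there is one. The assumption is the Parameterised Inapproximability Hypothesis (PIH, Hypothesis~\ref{hyp:pih}), which is also the conjecture behind the hardness result of~\cite{RWZ}.

\begin{theorem}\label{thm:main}
Assume PIH. Let $\cG$ be a recursively enumerable class of graphs and let $r\geq 2$. The following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $\cG$ has bounded degeneracy;
\item $\CSP{r}(\cG)$ has a constant-factor approximation in polynomial time;
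\item $\CSP{r}(\cG)$ has a constant-factor approximation in time $f(|G|)\cdot N^{O(1)}$ for some computable $f$, where $N$ is the input size.
\end{enumerate}
\end{theorem}

No weaker assumption would do.

\begin{theorem}\label{thm:converse}
If PIH fails, then $\CSP{2}(\cG)$ has a polynomial-time $4$-approximation for some recursively enumerable class $\cG$ of unbounded degeneracy. Hence the dichotomy of Theorem~\ref{thm:main} is equivalent to PIH.
\end{theorem}

\subsection{Constraint graphs: embedding projection games}

Hardness reductions normally construct their own constraint graph. Here the graph is given, and we know only its degeneracy. It may have arbitrarily large girth, and it need not contain a $3$-regular subgraph~\cite{PRS95}. It does contain a large clique minor, but the branch sets may be large and cheap to cut, so the gap of an instance embedded in them is lost.

Our main technical result, which is unconditional, says that large degeneracy is nevertheless enough to host any projection game.

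\begin{theorem}\label{thm:transfer}
Let $\Lambda$ be a projection game with $m$ edges, let $t\geq2$ be an integer, and let $G$ be a graph of degeneracy at least $16m^2t^3\ln(4mt)$. There is a $\{0,1\}$-valued $\CSP{2}$ instance $I$ on $G$, over the alphabets of $\Lambda$, with projection constraints on $T\geq1$ edges and the zero constraint on all other edges, such that
\begin{itemize}[nosep]
\item $\opt(I)=T$ if $\val(\Lambda)=1$;
\item $\opt(I)\leq T\sqrt{\val(\Lambda)+2/t}$.
\end{itemize}
It can be computed deterministically in time $f(|G|)\cdot\|\Lambda\|^{O(1)}$ for a computable $f$, or with success probability $2/3$ in randomised polynomial time.
\end{theorem}

The degeneracy required does not depend on the alphabet size. This is essential, because the alphabets in PIH are arbitrarily large compared with the graph, which rules out a union bound over assignments. We arrange that soundness depends only on equalities between projected labels. Equalities are averages of products of random signs, so a union bound over sign vectors suffices.

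The same theorem gives a necessary condition for a PTAS. In particular, it covers all classes of unbounded average degree, one of the two test cases proposed in~\cite[Section~9]{RWZ}.

\begin{theorem}\label{thm:expansion}
Assume PIH. If $\cG$ is recursively enumerable and $\CSP{2}(\cG)$ has a PTAS, then $\cG$ has bounded expansion.
\end{theorem}

\subsection{General structures: coarse pliability}

Degeneracy is not the right criterion for $\HOM(\cA,-)$: dense undirected graphs even admit a PTAS~\cite[Theorem~1.3]{RWZ}. Call $\cA$ \emph{coarsely treewidth-pliable} if there are $k$ and $c$ such that each $\sA\in\cA$ has a structure $\sB$ of treewidth at most $k$ with $e^{-c}\opt(\sB,\sC)\leq\opt(\sA,\sC)\leq e^{c}\opt(\sB,\sC)$ for all $\sC$. Treewidth-pliability asks for this with every $c>0$.

Under the Strongish Planted Clique Hypothesis (SPCH, Hypothesis~\ref{hyp:spch}) we determine the best approximation ratio up to a constant factor, even when the ratio is unbounded. Below, $\opt_r$ is the value of the Sherali-Adams relaxation of level $r$.

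\begin{theorem}\label{thm:general}
Assume SPCH. Let $\cA$ be a recursively enumerable class of structures of arity at most $r$, where $r\geq2$.
\begin{enumerate}[label=(\alph*),nosep]
\item Suppose that $\HOM(\cA,-)$ has a $\rho(\sA)$-approximation in time $f(\sA)\cdot\|\sC\|^{O(1)}$, with $\rho$ and $f$ computable. Then there is a constant $\beta$ such that, for all $\sA\in\cA$ and all $\sC$,
\[\opt(\sA,\sC)\leq\opt_r(\sA,\sC)\leq\beta\rho(\sA)\cdot\opt(\sA,\sC).\]
\item $\HOM(\cA,-)$ has a polynomial-time constant-factor approximation if and only if $\cA$ is coarsely treewidth-pliable.
\item If $\HOM(\cA,-)$ has a PTAS, then $\cA$ is degeneracy-pliable.
\end{enumerate}
\end{theorem}

The proof also gives explicit ratios for a fixed signature. It is shown in~\cite{RWZ} that tournaments have no PTAS under PIH, and that the orientations of a class of unbounded average degree are not pliable. Under SPCH, the latter classes admit no ratio below~$2$ (Corollary~\ref{cor:orient}).

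Theorems~\ref{thm:expansion} and~\ref{thm:general}(c) are only necessary conditions. We do not prove that a PTAS implies treewidth-pliability.

\subsection{Related work}

PIH was formulated by Lokshtanov, Ramanujan, Saurabh, and Zehavi~\cite{LRSZ20}. It was derived from the Exponential Time Hypothesis by Guruswami, Lin, Ren, Sun, and Wu~\cite{GLRSW24}, and Dinur and Manurangsi~\cite{DM18} obtained nearly linear inapproximability on complete graphs from its gap version. Both of these hypotheses fail by the recently announced subexponential algorithms for $3$-SAT (see~\cite{MIT26}). To our knowledge PIH itself remains open, and we use it only as a black box.

Lee and Manurangsi~\cite{LM24} proved hardness linear in $d$ for the class of \emph{all} graphs of maximum degree $d$. The random sparsification of Label Cover in~\cite{Lae14,Man19} needs a degree that grows with the alphabet, while degree reduction by expanders~\cite{MR10} needs to choose the graph. Our proof borrows from this area the comparison of a game with its collision value~\cite{DS14}. Its union bound is of the kind used for the cut norm~\cite{FK99}. The passage to an unbalanced bipartite subgraph is a standard step in extremal graph theory, see e.g.~\cite{KO04}.

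SPCH is due to Manurangsi, Rubinstein, and Schramm~\cite{MRS21}, who used randomised graph products to show that Densest $k$-Subgraph has no $o(k)$-approximation. Their soundness analysis already yields the dichotomy for graph classes under SPCH. Theorem~\ref{thm:main} obtains it from the weakest possible assumption. Our reduction for Theorem~\ref{thm:general} is a variant of theirs, combined with the duality for overcasts from~\cite{RWZ}.

\subsection{Overview}

Section~\ref{sec:prelim} contains definitions and the results we quote. Section~\ref{sec:coarse} gives the algorithms and several characterisations of coarse pliability. Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:transfer}, and Theorems~\ref{thm:main}, \ref{thm:converse}, and~\ref{thm:expansion} in Section~\ref{sec:graphs}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:open} lists open questions.

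\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $\log$ has base $2$. A graph is \emph{$d$-degenerate} if its degeneracy is at most $d$. Equivalently, its vertices can be ordered so that each has at most $d$ earlier neighbours. A graph has \emph{treedepth} at most $r$ if there is a rooted forest on its vertices, with at most $r$ vertices on each root-to-leaf path, in which every edge of the graph joins a vertex to an ancestor. Its treewidth is then less than $r$. We write $\|\cdot\|$ for encoding length.

\subsection{Structures and overcasts}

We follow~\cite{RWZ}. A \emph{structure} $\sA$ over a finite signature has a finite domain $A$. It assigns a value $\sA(\tau)\in\mathbb{Q}_{\geq0}$ to each \emph{tuple} $\tau=(f,\mathbf{x})$, where $f$ is a symbol and $\mathbf{x}\in A^{\mathrm{ar}(f)}$. The tuple is \emph{positive} if $\sA(\tau)>0$. We ignore the trivial case of left-hand-side structures without positive tuples. Maps act on tuples entrywise. For $h\colon A\to C$ let
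\[\val(h)=\sum_\tau\sA(\tau)\,\sC(h(\tau)),\]
and let $\opt(\sA,\sC)$ be the maximum of $\val(h)$. The \emph{Gaifman graph} of $\sA$ joins two distinct elements if they occur in a common positive tuple. Graph parameters of a structure refer to this graph. The problem $\CSP{r}(\cG)$ is equivalent to $\HOM(\cA,-)$ for the class $\cA$ of structures of arity at most $r$ with Gaifman graph in $\cG$.

We write $\sA\succeq\sB$ if $\opt(\sA,\sC)\geq\opt(\sB,\sC)$ for all $\sC$. The \emph{opt-distance} $\dopt(\sA,\sB)$ is the infimum of all $c\geq0$ with $\sA\succeq e^{-c}\sB$ and $\sB\succeq e^{-c}\sA$, where scalars multiply all values. Let $\mathrm{p}$ be a graph parameter. A class $\cA$ is \emph{$\mathrm{p}$-pliable} if for every $c>0$ there is a $k$ such that each $\sA\in\cA$ is within opt-distance $c$ of some $\sB$ with $\mathrm{p}(\sB)\leq k$. We call it \emph{coarsely $\mathrm{p}$-pliable} if this holds for some $c>0$.

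For structures of arity at most $r$, the Sherali-Adams value $\opt_r(\sA,\sC)$ is the optimum of a linear program of size $(\|\sA\|+\|\sC\|)^{O(r)}$. It scales linearly with $\sA$ and is at least $\opt(\sA,\sC)$. We need three further facts, from~\cite[Proposition~2.5 and Section~3]{RWZ}.
\begin{enumerate}[label=(F\arabic*)]
\item $\sA\succeq\sB$ if and only if there is an \emph{overcast} from $\sA$ to $\sB$, that is, a random map $g\colon A\to B$ with $\EX\sum_{\tau:\,g(\tau)=\tau'}\sA(\tau)\geq\sB(\tau')$ for every tuple $\tau'$ of $\sB$.
\item If $\sA\succeq\sB$, then $\opt_r(\sA,\sC)\geq\opt_r(\sB,\sC)$ for all $\sC$.
\item If $\sB$ has treewidth less than $r$, then $\opt_r(\sB,\sC)=\opt(\sB,\sC)$ for all $\sC$.
\end{enumerate}

\subsection{Projection games}

A \emph{projection game} $\Lambda$ consists of a bipartite multigraph $(U,V,E)$ without isolated vertices, a non-empty alphabet $\Sigma_a$ for each vertex $a$, and a map $\pi_e\colon\Sigma_u\to\Sigma_v$ for each edge $e$ with ends $u\in U$ and $v\in V$. A labelling $\sigma$ satisfies $e$ if $\pi_e(\sigma(u))=\sigma(v)$. The largest fraction of edges satisfied by a labelling is $\val(\Lambda)$.

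A non-empty list of binary $\{0,1\}$-valued constraints, each satisfiable on its own, defines a \emph{constraint-variable game}. Its left vertices are the constraints, with their satisfying pairs as alphabets. Each is joined to its two variables by the coordinate projections. If at most a fraction $s$ of the constraints can be satisfied together, then the game has value at most $(1+s)/2$. If all can be satisfied, it has value $1$.

The $p$-fold parallel repetition of $\Lambda$ is a projection game with $|E|^p$ edges, whose alphabets are $p$-fold products of those of $\Lambda$. It has value $1$ if $\val(\Lambda)=1$, and value at most $(1-\eps^2/16)^p$ if $\val(\Lambda)\leq1-\eps$~\cite{Raz98,Rao11,DS14}.

\subsection{Hypotheses}

\begin{hypothesis}[PIH~\cite{LRSZ20}; {\cite[Conjecture~8.1]{RWZ}}]\label{hyp:pih}
There is an $\eps>0$ for which the following problem cannot be solved in time $f(k)\cdot n^{O(1)}$ for any computable $f$. Given a $\{0,1\}$-valued $\CSP{2}$ instance with $k$ variables and alphabet size $n$, distinguish the case that all constraints can be satisfied from the case that at most a $1-\eps$ fraction can.
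\end{hypothesis}

\begin{hypothesis}[SPCH~\cite{MRS21}]\label{hyp:spch}
There is a $\delta\in(0,1/2)$ such that no $n^{o(\log n)}$-time algorithm does both of the following for all large $n$. It accepts the random graph $G(n,1/2)$ with probability at most $1/3$. It accepts with probability at least $2/3$ if a clique is added on a uniformly random set of $\lceil n^\delta\rceil$ vertices.
\end{hypothesis}

\section{Coarse pliability}\label{sec:coarse}

Fix $r\geq2$. All structures in this section have arity at most $r$. Let $\cP$ be a class of graphs that contains $K_1$ and is closed under subgraphs and disjoint unions. We measure how much of a structure survives when it is mapped to itself through a graph from $\cP$.

\begin{definition}
A \emph{$\cP$-folding} of $\sA$ is a pair $(g,S)$, where $g\colon A\to A$ and $S$ is a set of positive tuples, with the following property. There are $\Gamma\in\cP$ and maps $\varphi\colon A\to V(\Gamma)$ and $\psi\colon V(\Gamma)\to A$ such that $g=\psi\circ\varphi$ and, for each $\tau\in S$, the entries of $\varphi(\tau)$ form a clique of $\Gamma$ (repetitions are allowed).

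Let $\lambda_\cP(\sA)$ be the largest $\lambda$ for which some distribution on $\cP$-foldings satisfies
\[\EX\sum_{\tau\in S:\ g(\tau)=\tau'}\sA(\tau)\ \geq\ \lambda\,\sA(\tau')\qquad\text{for all }\tau'.\]
We write $\lambda_d(\sA)$ when $\cP$ is the class of $d$-degenerate graphs, and $\lambda(\sA)$ when it is the class of graphs of treedepth at most $r$.
\end{definition}

Call a non-negative rational function $w$ on tuples a \emph{weighting} of $\sA$ if it vanishes on non-positive tuples and $\sum_\tau\sA(\tau)w(\tau)=1$. Consider the zero-sum game in which one player picks a folding, the other picks a positive tuple $\tau'$, and the payoff is $\sum_{\tau\in S:\,g(\tau)=\tau'}\sA(\tau)/\sA(\tau')$. The minimax theorem gives
\begin{equation}\label{eq:dual}
\lambda_\cP(\sA)=\min_{w}\ \max_{(g,S)}\ \sum_{\tau\in S}\sA(\tau)\,w(g(\tau)),
\end{equation}
where $w$ ranges over weightings. We may always restrict $\Gamma$ to $\varphi(A)$. So $\lambda_d(\sA)$ and an optimal weighting can be computed by solving a finite linear program. Also $\lambda(\sA)>0$, since the identity together with any single positive tuple is a folding.

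\begin{lemma}\label{lem:fold}
There is a structure $\sB$ with Gaifman graph in $\cP$ such that $\sA\succeq\sB\succeq\lambda_\cP(\sA)\,\sA$. Conversely, if $\sB$ has Gaifman graph in $\cP$ and satisfies $\sA\succeq\alpha\sB$ and $\sB\succeq\alpha\sA$, then $\lambda_\cP(\sA)\geq\alpha^2$.
\end{lemma}
\begin{proof}
Let $\omega$ be an optimal distribution. For each folding $(g,S)$ in its support fix $\Gamma,\varphi,\psi$. Form the structure on $V(\Gamma)$ that gives $\tau'$ the value $\omega(g,S)\sum_{\tau\in S:\,\varphi(\tau)=\tau'}\sA(\tau)$. Let $\sB$ be the disjoint union of these structures. Drawing a folding from $\omega$ and applying its $\varphi$ is an overcast from $\sA$ to $\sB$. The union of the maps $\psi$ is an overcast from $\sB$ to $\lambda_\cP(\sA)\,\sA$.

For the converse, draw $\varphi\colon A\to B$ and $\psi\colon B\to A$ independently from the two overcasts given by (F1). Let $S$ consist of the positive tuples $\tau$ for which $\varphi(\tau)$ is positive in $\sB$. Then $(\psi\circ\varphi,S)$ is a $\cP$-folding, and the expected value it sends to $\tau'$ is at least
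\[\EX_\psi\sum_{\tau'':\,\psi(\tau'')=\tau'}\alpha\,\sB(\tau'')\geq\alpha^2\sA(\tau').\qedhere\]
\end{proof}

\begin{lemma}\label{lem:forest}
For every $d\geq1$ we have $\lambda(\sA)\geq r^{-r}d^{1-r}\lambda_d(\sA)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a graph ordered so that each vertex has at most $d$ earlier neighbours. We build a random rooted forest on $V(\Gamma)$. Each vertex $u$ picks a uniformly random level in $\{1,\dots,r\}$ and, if it has any, a uniformly random earlier neighbour $u'$. All choices are independent. We make $u'$ the parent of $u$ if the level of $u'$ is one less than that of $u$; otherwise $u$ is a root. The graph $\Gamma'$ that joins each vertex to all its ancestors has treedepth at most $r$.

Let $u_1<\dots<u_q$ be a clique of $\Gamma$ with $q\leq r$. With probability at least $r^{-r}d^{1-r}$, each $u_i$ picks level $i$ and, for $i\geq2$, the neighbour $u_{i-1}$. In that case the clique is also a clique of $\Gamma'$.

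Now draw a folding $(g,S)$ from an optimal distribution for $\lambda_d(\sA)$, and replace its graph $\Gamma$ by $\Gamma'$. Keep the tuples of $S$ whose images are still cliques. Each is kept with probability at least $r^{-r}d^{1-r}$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:sa}
For all $\sA$ and $\sC$ we have $\opt(\sA,\sC)\leq\opt_r(\sA,\sC)\leq\opt(\sA,\sC)/\lambda(\sA)$.
\end{proposition}
\begin{proof}
Take $\sB$ of treedepth at most $r$ from Lemma~\ref{lem:fold}. By (F2) and (F3),
\[\lambda(\sA)\,\opt_r(\sA,\sC)\leq\opt_r(\sB,\sC)=\opt(\sB,\sC)\leq\opt(\sA,\sC).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:equiv}
For a class $\cA$ of structures of arity at most $r$, the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $\inf_{\sA\in\cA}\lambda(\sA)>0$;
\item $\cA$ is coarsely treedepth-pliable;
\item $\cA$ is coarsely treewidth-pliable;
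\item $\cA$ is coarsely degeneracy-pliable.
\end{enumerate}
If they hold, then $\HOM(\cA,-)$ has a polynomial-time constant-factor approximation.
\end{proposition}
\begin{proof}
The first part of Lemma~\ref{lem:fold} shows that (i) implies (ii). Since degeneracy is at most treewidth, which is less than treedepth, (ii) implies (iii) and (iii) implies (iv). If (iv) holds, then the second part of Lemma~\ref{lem:fold} bounds $\lambda_d$ away from zero on $\cA$ for some $d$, and Lemma~\ref{lem:forest} gives (i). The algorithm outputs $\lambda_0\cdot\opt_r(\sA,\sC)$, where $\lambda_0>0$ is a rational lower bound on $\lambda$ over $\cA$. It is correct by Proposition~\ref{prop:sa}.
\end{proof}

\begin{example}\label{ex:graph}
Let $r=2$ and let $G$ have degeneracy $d\geq1$. Let $\sA_G$ have one symbol for each edge of $G$, with value $1$ on one orientation of that edge and $0$ elsewhere. Then $1/(4d)\leq\lambda(\sA_G)\leq2/d$.

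The lower bound is Lemma~\ref{lem:forest}, as $\lambda_d(\sA_G)=1$. For the upper bound, let $w$ be uniform on the edges of a subgraph $H$ of minimum degree $d$. An edge contributes to~\eqref{eq:dual} only if $g$ fixes both its ends. The map $\varphi$ is injective on the fixed points of $g$, so the contributing edges form a graph of treedepth at most $2$, hence a forest. Their weight is at most $|V(H)|/|E(H)|\leq2/d$.
\end{example}

\section{Embedding games in graphs: proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

We first find a small set $X$ and a much larger set $Y$ in $G$. Vertices of $X$ will hold left labels of the game. Each vertex of $Y$ will have a neighbour of every kind in $X$, so it can perform any test of the game.

\begin{lemma}\label{lem:bip}
Let $M,q\geq1$ be integers and let $G$ have degeneracy at least $4Mq\ln(4q)$. There are disjoint non-empty sets $X,Y\subseteq V(G)$ with $|Y|>M|X|$, and a colouring of $X$ with $q$ colours, such that each vertex of $Y$ has a neighbour of each colour. A polynomial-time randomised algorithm finds them with probability at least $1/4$.
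\end{lemma}
\begin{proof}
Pass to a subgraph with $n$ vertices and minimum degree $d\geq4Mq\ln(4q)$. Put each vertex in $X$ independently with probability $1/(4M)$, and colour $X$ uniformly at random. Let $Y$ be the set of vertices outside $X$ that have a neighbour of each colour. A vertex fails to be in $Y$ with probability at most
\[\frac1{4M}+q\,e^{-d/(4Mq)}\leq\frac12.\]
Hence $|Y|-M|X|$ has expectation at least $n/4$. It never exceeds $n$, so it is positive with probability at least $1/4$. In that case $Y$ is non-empty, and therefore so is $X$.
\end{proof}

\paragraph{The construction.}
Let $\Lambda$ have graph $(U,V,E)$ with $|E|=m$, and write $u(e)$ for the left end of an edge $e$. We may assume that the alphabets are pairwise disjoint. Apply Lemma~\ref{lem:bip} with $M=4mt^2$ and the colour set $U\times\{1,\dots,t\}$. This is possible because there are at most $mt$ colours. For each $y\in Y$ and each colour $(u,i)$, fix a neighbour $x_{u,i}(y)\in X$ of that colour.

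A \emph{test} is a sequence $(v,e_1,\dots,e_t)$, where $v\in V$ and each $e_i$ is an edge at $v$. To draw a \emph{random test}, choose $v$ with probability proportional to its degree, and then choose $e_1,\dots,e_t$ independently and uniformly among the edges at $v$. Each $e_i$ is then uniform in $E$.

Given a test for every $y\in Y$, we define the instance $I$. A vertex of $X$ of colour $(u,i)$ has alphabet $\Sigma_u$. A vertex $y$ with test $(v,e_1,\dots,e_t)$ has alphabet $\Sigma_v$. For $i=1,\dots,t$, the edge between $y$ and $x_{u(e_i),i}(y)$ carries the constraint
\[\pi_{e_i}\big(\sigma(x_{u(e_i),i}(y))\big)=\sigma(y).\]
These $t$ edges are distinct, since their ends in $X$ have different colours. All other vertices have arbitrary alphabets, and all other edges carry the zero constraint. Thus $T=t|Y|$.

If a labelling satisfies all edges of $\Lambda$, then copying its labels satisfies all $T$ constraints, whatever the tests are. It remains to choose the tests so that $I$ is sound.

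\paragraph{Choosing the tests.}
Let $Z$ be the set of pairs $(x,e)\in X\times E$ such that the colour of $x$ has first coordinate $u(e)$. Then $|Z|\leq m|X|$. A vertex $y$ with test $(v,e_1,\dots,e_t)$ determines $t$ elements
\[z_i(y)=\big(x_{u(e_i),i}(y),\,e_i\big)\in Z.\]
For a function $K\colon Z\times Z\to[-1,1]$ define
\[\Phi(K)=\frac1{|Y|}\sum_{y\in Y}\ \frac1{t(t-1)}\sum_{i\neq j}K\big(z_i(y),z_j(y)\big).\]
This depends on the tests. Let $\overline\Phi(K)$ be its expectation when all tests are drawn independently at random. Both $\Phi$ and $\overline\Phi$ are linear in $K$.

For $s\colon Z\to\{-1,1\}$ let $K_s(z,z')=s(z)s(z')$. Call a choice of tests \emph{balanced} if
\[\Phi(K_s)\leq\overline\Phi(K_s)+1/t\qquad\text{for all }s\colon Z\to\{-1,1\}.\]
This condition mentions neither the alphabets nor the projections.

\begin{lemma}\label{lem:balanced}
Independent random tests are balanced with probability at least $0.9$.
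\end{lemma}
\begin{proof}
For fixed $s$, the quantity $\Phi(K_s)$ is the average of $|Y|$ independent random variables in $[-1,1]$. By Hoeffding's inequality, it exceeds its mean by more than $1/t$ with probability at most $e^{-|Y|/(2t^2)}\leq e^{-2m|X|}$. There are at most $2^{m|X|}$ functions $s$, and $|X|\geq t\geq2$. So the failure probability is at most $(2/e^2)^2<0.1$.
\end{proof}

\begin{lemma}\label{lem:signs}
Suppose the tests are balanced. Let $p$ be a function from $Z$ to any set, and let $K^p(z,z')$ be $1$ if $p(z)=p(z')$ and $0$ otherwise. Then $\Phi(K^p)\leq\overline\Phi(K^p)+1/t$.
\end{lemma}
\begin{proof}
Let $\xi$ assign independent uniform signs to the values of $p$. Then $K^p=\EX_\xi K_{\xi\circ p}$. Average the defining inequality for $s=\xi\circ p$ over $\xi$.
\end{proof}

\paragraph{Soundness.}
Fix balanced tests and any assignment $\sigma$ of $I$. Define $p(x,e)=\pi_e(\sigma(x))$ for $(x,e)\in Z$. We claim that
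\begin{equation}\label{eq:mean}
\overline\Phi(K^p)\leq\val(\Lambda).
\end{equation}
In this expression $p$ is fixed and the tests are drawn afresh. Fix $y\in Y$ and $i\neq j$, and consider the following random labelling of $\Lambda$. A left vertex $u$ gets the label $\sigma(x_{u,i}(y))$. A right vertex $v$ picks a uniformly random edge $e'$ at $v$ and gets the label $\pi_{e'}(\sigma(x_{u(e'),j}(y)))$.

In a random test, $e_i$ is a uniform edge of $\Lambda$, and given $e_i$, the edge $e_j$ is uniform among the edges at its right end. So the probability that $p(z_i(y))=p(z_j(y))$ equals the expected fraction of edges satisfied by this labelling. That fraction is at most $\val(\Lambda)$. Averaging over $y,i,j$ proves~\eqref{eq:mean}. By Lemma~\ref{lem:signs}, the actual tests satisfy
\[\Phi(K^p)\leq\val(\Lambda)+1/t.\]

Let $a_y$ be the number of constraints at $y$ that $\sigma$ satisfies. If constraints $i$ and $j$ at $y$ both hold, then $p(z_i(y))=\sigma(y)=p(z_j(y))$. Therefore
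\[\frac1{|Y|}\sum_y a_y(a_y-1)\leq t(t-1)\,\Phi(K^p).\]
Let $\alpha=\frac1T\sum_ya_y\leq1$ be the fraction of the $T$ constraints that are satisfied. By convexity,
\[t^2\alpha^2\leq\frac1{|Y|}\sum_ya_y^2\leq t(t-1)\,\Phi(K^p)+t\alpha.\]
Hence $\alpha^2\leq\Phi(K^p)+1/t\leq\val(\Lambda)+2/t$, as required.

\paragraph{Running time.}
The sets $X,Y$, the colouring, and balanced tests depend only on $G$, $t$, and $(U,V,E)$. Since $m,t\leq|G|$, exhaustive search finds them in time bounded by a computable function of $|G|$. Alternatively, run the algorithm of Lemma~\ref{lem:bip} eight times and draw random tests. This fails with probability at most $(3/4)^8+0.1<1/3$. Writing down $I$ takes polynomial time. This proves Theorem~\ref{thm:transfer}.\qed

\section{The dichotomy for constraint graphs}\label{sec:graphs}

\subsection{Hardness: proofs of Theorems~\ref{thm:main} and~\ref{thm:expansion}}

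\begin{lemma}\label{lem:pihgames}
Assume PIH and let $s>0$. For no computable $f$ can one distinguish $\val(\Lambda)=1$ from $\val(\Lambda)\leq s$ in time $f(m)\cdot\|\Lambda\|^{O(1)}$, where $\Lambda$ is a projection game with $m$ edges.
\end{lemma}
\begin{proof}
Take an instance from Hypothesis~\ref{hyp:pih}. Reject it if some constraint is unsatisfiable on its own. Otherwise its constraint-variable game has at most $k^2$ edges, and has value $1$ or at most $1-\eps/2$ in the two cases. Repeat it in parallel $p$ times, for a constant $p$ with $(1-\eps^2/64)^p\leq s$. The resulting game has at most $k^{2p}$ edges and alphabets of size at most $n^{2p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Structures of bounded degeneracy are trivially coarsely degeneracy-pliable. So (i) implies (ii) by Proposition~\ref{prop:equiv}. Clearly (ii) implies (iii).

Suppose that (iii) holds with an integer ratio $\rho$ and that $\cG$ has unbounded degeneracy. Let $t=8\rho^2$ and $s=1/(4\rho^2)$. Given a projection game $\Lambda$ with $m$ edges, enumerate $\cG$ until a graph $G$ appears whose degeneracy is large enough for Theorem~\ref{thm:transfer}. The time taken and the size of $G$ are bounded by a computable function of $m$. Construct $I$, which is an instance of $\CSP{r}(\cG)$.

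If $\val(\Lambda)=1$, then the algorithm outputs at least $T/\rho$. If $\val(\Lambda)\leq s$, then it outputs at most $T\sqrt{s+2/t}<T/\rho$. This contradicts Lemma~\ref{lem:pihgames}.
\end{proof}

We use the following characterisation~\cite{Dvo08,NO12}. A class has \emph{bounded expansion} if and only if for every $\ell$ there is a $d$ such that no graph of the class has a subgraph obtained from a graph of minimum degree at least $d$ by subdividing each edge at most $\ell$ times.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Suppose that $\cG$ does not have bounded expansion, and fix an $\ell$ that witnesses this. Let $t=16$ and $s=1/8$. Given a projection game $\Lambda$, search for a graph $G\in\cG$ containing such a subdivision of a graph $H$ whose degeneracy is large enough for Theorem~\ref{thm:transfer}. Construct the instance $I$ on $H$.

We move $I$ to $G$. Each of its $T$ projection constraints corresponds to a path of $G$ with at most $\ell+1$ edges. Put the projection on the first edge of this path and equality constraints on the others. All remaining edges of $G$ get the zero constraint. The number $T'$ of constraints on the paths is at most $(\ell+1)T$.

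If $\val(\Lambda)=1$, then the optimum is $T'$. If $\val(\Lambda)\leq s$, then every assignment violates at least $T/2$ of the projection constraints of $I$, and hence some constraint on each of the corresponding paths. The optimum is then at most $\big(1-\frac1{2\ell+2}\big)T'$. A PTAS distinguishes these cases, contradicting Lemma~\ref{lem:pihgames}.
\end{proof}

For classes whose degeneracy grows polynomially, a classical assumption suffices.

\begin{corollary}
Suppose that a graph of $\cG$ with degeneracy at least $n$ can be constructed in time $n^{O(1)}$ for every $n$. Then $\CSP{2}(\cG)$ has no polynomial-time constant-factor approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}
\begin{proof}
For every $s>0$ it is NP-hard to distinguish projection games of value $1$ from those of value at most $s$~\cite{Raz98}. Repeat the proof of Theorem~\ref{thm:main} with the randomised construction of Theorem~\ref{thm:transfer}.
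\end{proof}

\subsection{PIH is necessary: proof of Theorem~\ref{thm:converse}}

Suppose that PIH fails. Then the problem in Hypothesis~\ref{hyp:pih} with $\eps=1/4$ has an algorithm $\mathcal{D}$ running in time $f(k)\cdot n^{O(1)}$. We first use it to approximate any $\CSP{2}$ instance with $k$ non-isolated variables. Isolated variables can be optimised separately and other unary constraints can be merged into edges. So assume there is just one constraint $c_e$ on each of $m\geq1$ edges.

Let $\mu$ be the largest value taken by any constraint; we may assume $\mu>0$. Note that $\mu\leq\opt$, and put $\theta=\mu/(2m)$. For each non-zero vector $b\in\{0,\dots,2m\}^m$, form the list that contains $b_e$ copies of the $\{0,1\}$-valued constraint ``$c_e\geq b_e\theta$'' for every edge $e$. Discard $b$ if one of these constraints is unsatisfiable on its own. Otherwise run $\mathcal{D}$ on the constraint-variable game of the list, which is a $\{0,1\}$-valued $\CSP{2}$ instance with at most $k+2m^2$ variables. Output the largest value of $\frac\theta2\sum_eb_e$ over the accepted vectors $b$.

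If $b$ is accepted, then the game has value more than $3/4$. So some assignment satisfies more than half of the list, and $\opt\geq\frac\theta2\sum_eb_e$. Conversely, take an optimal assignment and let $b_e=\lfloor c_e/\theta\rfloor$, with $c_e$ evaluated at that assignment. This vector is accepted, and $\theta\sum_eb_e\geq\opt-m\theta\geq\opt/2$. The output is therefore between $\opt/4$ and $\opt$.

The running time is $F(k)\cdot N^{O(1)}$ for a computable $F$, where $N$ is the input size. Let $\cG$ contain, for each $k\geq2$, the disjoint union of $K_k$ and $F(k)$ isolated vertices. This class is recursively enumerable and has unbounded degeneracy. Its instances have $N\geq F(k)$, so the algorithm runs in polynomial time on them.\qed

\section{From algorithms to degenerate structures: proof of Theorem~\ref{thm:general}}\label{sec:general}

We show that whatever ratio an algorithm achieves is also achieved, up to an arbitrarily small loss, by folding through graphs of bounded degeneracy.

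\begin{theorem}\label{thm:fold}
Assume SPCH. Let $\cA$ be a recursively enumerable class of structures of arity at most $r$. Suppose that $\HOM(\cA,-)$ has a $\rho(\sA)$-approximation in time $f(\sA)\cdot\|\sC\|^{O(1)}$, with $\rho$ and $f$ computable. Then for every $\eta\in(0,1)$ there is a $d$ such that
\[\lambda_d(\sA)\geq\frac{1-\eta}{\rho(\sA)}\qquad\text{for all }\sA\in\cA.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general} assuming Theorem~\ref{thm:fold}]
Take $\eta=1/2$. By Lemma~\ref{lem:forest} we get $\lambda(\sA)\geq1/(\beta\rho(\sA))$ with $\beta=2r^rd^{r-1}$. Part (a) follows from Proposition~\ref{prop:sa}, and part (b) from Proposition~\ref{prop:equiv}.

For (c), let $\eta\in(0,1)$ be rational and run the PTAS with $\rho=1/(1-\eta)$. Then $\lambda_d\geq(1-\eta)^2$ on $\cA$ for some $d$. By Lemma~\ref{lem:fold}, each $\sA\in\cA$ is within opt-distance $2\ln\frac1{1-\eta}$ of a $d$-degenerate structure.
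\end{proof}

\subsection{The reduction from planted clique}

Fix a structure $\sA$ with $|A|=m$, an integer $d\geq1$, and a weighting $w$ attaining the minimum in~\eqref{eq:dual} for $\lambda_d(\sA)$. Let $G$ be a graph on $\{1,\dots,n\}$ and let $\ell\geq1$ satisfy $m\ell\leq n$. Fix, independently of $G$, a partition of $\{1,\dots,n\}$ into parts $V_{a,i}$ for $a\in A$ and $1\leq i\leq\ell$, each of size at least $n/(2m\ell)$.

We define a structure $\sC$. Its elements are the pairs $(a,z)$ with $a\in A$ and $z\in V_{a,1}\times\dots\times V_{a,\ell}$. Call $(a,z)$ and $(a',z')$ \emph{compatible} if they are equal, or if $a\neq a'$ and every coordinate of $z$ is adjacent in $G$ to every coordinate of $z'$. If the entries of a tuple are pairwise compatible, then its value in $\sC$ is the $w$-weight of its projection to $A$. Otherwise its value is $0$.

If $G$ has a clique meeting every part, then we can map each $a$ to a pair $(a,z)$ with all coordinates in that clique. This gives
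\begin{equation}\label{eq:yes}
\opt(\sA,\sC)\geq\sum_\tau\sA(\tau)w(\tau)=1.
\end{equation}

\begin{lemma}\label{lem:no}
Let $D=\lceil4\log n\rceil$ and let $G$ be distributed as $G(n,1/2)$. With probability at least $1-m^{m\ell}2^{m^2}n^{-D}$,
\[\Big(1-\frac{rD}{\ell d}\Big)\opt(\sA,\sC)\leq\lambda_d(\sA).\]
\end{lemma}
\begin{proof}
Consider a map $h\colon A\to C$ and write $h(x)=(g(x),z(x))$. Let $S_h$ be the set of tuples $\tau$ with $\sA(\tau)\,\sC(h(\tau))>0$, so that
\[\val(h)=\sum_{\tau\in S_h}\sA(\tau)\,w(g(\tau)).\]
Let $J_h$ be the graph on $A$ that joins $x$ and $x'$ if they occur in a common tuple of $S_h$ and $g(x)\neq g(x')$. Let $F_h$ be the graph whose vertices are all the coordinates $z(x)_i$, and whose edges are the pairs $z(x)_iz(x')_j$ for $xx'\in E(J_h)$ and all $i,j$. By compatibility, $F_h$ is a subgraph of $G$.

\emph{Step 1: with the stated probability, every $F_h$ is $D$-degenerate.}
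Coordinates with different indices lie in different parts, so they are never equal. Hence $F_h$ is determined up to isomorphism by $J_h$ and by the $\ell$ partitions of $A$ according to the value of $z(x)_i$. It therefore belongs to a family of at most $m^{m\ell}2^{m^2}$ graphs that does not depend on $G$.

In each member of this family that is not $D$-degenerate, fix a subgraph of minimum degree at least $D$. If this subgraph has $s$ vertices, then $s>D$, and $G$ contains a copy of it with probability at most $n^s2^{-Ds/2}\leq n^{-s}\leq n^{-D}$. A union bound finishes the step. From now on fix $G$ with this property, fix $h$, and order $F_h$ so that each vertex has at most $D$ earlier neighbours.

\emph{Step 2: sampling one coordinate.}
For each $a\in A$ choose $i(a)\in\{1,\dots,\ell\}$ independently and uniformly. Call a vertex of $F_h$ \emph{active} if it lies in some $V_{a,i(a)}$. Call an active vertex \emph{overloaded} if it has more than $d$ earlier active neighbours. Let $\Gamma$ be the subgraph of $F_h$ induced by the active vertices, with all edges from overloaded vertices to their earlier neighbours removed. Then $\Gamma$ is $d$-degenerate.

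Put $\varphi(x)=z(x)_{i(g(x))}$, and put $\psi(v)=a$ for active $v\in V_{a,i(a)}$. Then $g=\psi\circ\varphi$. Let $S$ be the set of $\tau\in S_h$ such that no entry of $\varphi(\tau)$ is overloaded. Let $x,x'$ be entries of such a tuple. If $g(x)=g(x')$, then $h(x)=h(x')$ by compatibility, so $\varphi(x)=\varphi(x')$. Otherwise $\varphi(x)$ and $\varphi(x')$ are adjacent in $\Gamma$. Thus $(g,S)$ is a folding through a $d$-degenerate graph, and by the choice of $w$,
\begin{equation}\label{eq:foldbound}
\sum_{\tau\in S}\sA(\tau)\,w(g(\tau))\leq\lambda_d(\sA).
\end{equation}

Fix $x\in A$ and condition on $i(g(x))$, which determines $\varphi(x)$. All neighbours of $\varphi(x)$ in $F_h$ lie in parts $V_{a,i}$ with $a\neq g(x)$. So each of its at most $D$ earlier neighbours is active with probability $1/\ell$. By Markov's inequality, $\varphi(x)$ is overloaded with probability at most $D/(\ell d)$. Hence each tuple of $S_h$ is in $S$ with probability at least $1-rD/(\ell d)$. Taking expectations in~\eqref{eq:foldbound} gives $\big(1-\frac{rD}{\ell d}\big)\val(h)\leq\lambda_d(\sA)$.
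\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
We may assume that $\eta$ is rational. Suppose that no $d$ works. Then for each $j\geq1$, with $d_j=\lceil5rj/\eta\rceil$, there is an $\sA_j\in\cA$ such that
\[\lambda_{d_j}(\sA_j)<(1-\eta)/\rho(\sA_j).\]
We can find one by enumerating $\cA$. Consider a procedure that, for $j=1,2,\dots$ in turn, writes down $\sA_j$ with its domain and all its values, an optimal weighting $w_j$ for $\lambda_{d_j}(\sA_j)$, the number $\rho(\sA_j)$, and the number $f(\sA_j)$ in unary.

Given an $n$-vertex graph $G$, run this procedure for $\lfloor\log\log n\rfloor$ steps, and let $j$ be the last index completed. Then $j\to\infty$ as $n\to\infty$, and everything written has size $O(\log\log n)$. In particular $m=|A_j|=O(\log\log n)$. Let $\ell=\lceil(\log n)/j\rceil$ and build $\sC$ from $G$, $\sA_j$, and $w_j$. Run the approximation algorithm on $(\sA_j,\sC)$, and accept if its output is at least $1/\rho(\sA_j)$. Since $|C|\leq mn^\ell$ and the arity is bounded, this takes time $n^{O(\ell)}=n^{o(\log n)}$.

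A planted clique misses some part with probability at most $m\ell\exp(-n^\delta/(2m\ell))=o(1)$. If it meets all parts, then we accept by~\eqref{eq:yes}.

Now let $G$ be distributed as $G(n,1/2)$. We have $D\leq5\log n\leq5j\ell$, so $rD/(\ell d_j)\leq\eta$. The failure probability in Lemma~\ref{lem:no} is at most
\[2^{m\ell\log m+m^2-4\log^2n}=o(1).\]
Outside this event, $\opt(\sA_j,\sC)\leq\lambda_{d_j}(\sA_j)/(1-\eta)<1/\rho(\sA_j)$, and we reject. This contradicts SPCH.
\end{proof}

\subsection{Orientations}

An oriented graph has no loops and no pair of opposite arcs. We view it as a $\{0,1\}$-valued structure with one binary symbol.

\begin{corollary}\label{cor:orient}
Assume SPCH. Let $\cG$ be a recursively enumerable class of graphs of unbounded average degree, and let $\cA$ be the class of their orientations. Then $\HOM(\cA,-)$ has no polynomial-time $\rho$-approximation for any constant $\rho<2$.
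\end{corollary}
\begin{proof}
Suppose it has one, with $\rho$ rational. Choose $\eta>0$ so small that $(1/2+\eta)/(1-\eta)<(1-\eta)/\rho$, and take $d$ from Theorem~\ref{thm:fold}. We find an $\sA\in\cA$ with $\lambda_d(\sA)\leq(1/2+\eta)/(1-\eta)$, which is a contradiction.

Let $k\geq d^22^{d+1}/\eta$ be large. By the Chernoff bound, a random tournament shows that there is a $k$-vertex tournament $Q$ with the following property. For any set of at most $d$ vertices, and any prescribed directions of the arcs to them, at least $k/2^{d+1}$ other vertices have these directions.

Every $d$-degenerate oriented graph has a random map to $Q$ that preserves each arc with probability at least $1-\eta$. To see this, map the vertices in a degeneracy order. If the earlier neighbours of $u$ have distinct images, choose the image of $u$ uniformly among the vertices that preserve all arcs to them. Otherwise choose it uniformly in $Q$. Given the past, each image is chosen with probability at most $2^{d+1}/k$. So the earlier neighbours of $u$ fail to have distinct images with probability at most $d^22^{d+1}/k\leq\eta$.

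Take $G\in\cG$ with $n$ vertices and $m$ edges such that $k^ne^{-2\eta^2m}<1$, and orient it at random. By Hoeffding's inequality and a union bound, some orientation $\sA$ has no map to $Q$ that preserves more than $(1/2+\eta)m$ arcs.

Let $w$ give weight $1/m$ to each arc of $\sA$. Consider a folding $(g,S)$ through a $d$-degenerate graph, and let $S'$ be the set of arcs in $S$ that $g$ maps to arcs. The pairs $\varphi(\tau)$ for $\tau\in S'$ form a $d$-degenerate digraph. It is an oriented graph, because $\psi$ maps its arcs to arcs of $\sA$. Composing $\varphi$ with the random map to $Q$ preserves at least $(1-\eta)|S'|$ arcs of $\sA$ in expectation. Hence $|S'|/m\leq(1/2+\eta)/(1-\eta)$, and~\eqref{eq:dual} gives the required bound on $\lambda_d(\sA)$.
\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{General structures under PIH}
The proof of Theorem~\ref{thm:main} prescribes a role for each vertex of $G$. In $\HOM$, a map may send $\sA$ to another part of the target and so avoid these roles. Under SPCH this is harmless, because Lemma~\ref{lem:no} controls all maps at once.

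\begin{question}
Does Theorem~\ref{thm:general}(b) follow from PIH?
\end{question}

\paragraph{Approximation schemes}
Under SPCH, the classes of bounded arity that have a PTAS lie between the treewidth-pliable and the degeneracy-pliable ones. Under PIH, Theorem~\ref{thm:expansion} says nothing about graphs of bounded degree. There our embedding would need paths whose length grows with the game, and the gap shrinks with that length.

\begin{question}
Does PIH alone rule out a PTAS for $\CSP{2}(\cG)$ for every recursively enumerable class $\cG$ of $3$-regular graphs with unbounded girth?
\end{question}

\paragraph{The optimal constant}
By Example~\ref{ex:graph} and the proof of Theorem~\ref{thm:general}(a), under SPCH the best ratio for $\CSP{2}$ is linear in the degeneracy on every recursively enumerable class of unbounded degeneracy. The constant in the lower bound depends on the algorithm, so the result is silent for bounded degeneracy. It would be interesting to determine the optimal ratio for such classes.

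{\small
\begin{thebibliography}{99}
\bibitem{CRZ22} C.~Carbonnel, M.~Romero, and S.~\v{Z}ivn\'y. The complexity of general-valued constraint satisfaction problems seen from the other side. \emph{SIAM J. Comput.}, 51(1), 2022.
\bibitem{DM18} I.~Dinur and P.~Manurangsi. ETH-hardness of approximating 2-CSPs and Directed Steiner Network. In \emph{Proc. ITCS}, 2018.
\bibitem{DS14} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{Proc. STOC}, 2014. arXiv:1305.1979.
\bibitem{Dvo08} Z.~Dvo\v{r}\'ak. On forbidden subdivision characterizations of graph classes. \emph{European J. Combin.}, 29(5), 2008.
\bibitem{FK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19(2), 1999.
\bibitem{Grohe07} M.~Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. \emph{J. ACM}, 54(1), 2007.
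\bibitem{GSS01} M.~Grohe, T.~Schwentick, and L.~Segoufin. When is the evaluation of conjunctive queries tractable? In \emph{Proc. STOC}, 2001.
\bibitem{GLRSW24} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized Inapproximability Hypothesis under Exponential Time Hypothesis. In \emph{Proc. STOC}, 2024.
\bibitem{KO04} D.~K\"uhn and D.~Osthus. Every graph of sufficiently large average degree contains a $C_4$-free subgraph of large average degree. \emph{Combinatorica}, 24(1), 2004.
\bibitem{Lae14} B.~Laekhanukit. Parameters of two-prover-one-round game and the hardness of connectivity problems. In \emph{Proc. SODA}, 2014. arXiv:1212.0752.
\bibitem{LM24} E.~Lee and P.~Manurangsi. Hardness of approximating bounded-degree Max 2-CSP and independent set on $k$-claw-free graphs. In \emph{Proc. ITCS}, 2024. arXiv:2309.04099.
\bibitem{LRSZ20} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. In \emph{Proc. SODA}, 2020.
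\bibitem{Man19} P.~Manurangsi. A note on degree vs gap of Min-Rep Label Cover and improved inapproximability for connectivity problems. arXiv:1807.00936, 2018.
\bibitem{MRS21} P.~Manurangsi, A.~Rubinstein, and T.~Schramm. The Strongish Planted Clique Hypothesis and its consequences. In \emph{Proc. ITCS}, 2021. arXiv:2011.05555.
\bibitem{MIT26} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{MR10} D.~Moshkovitz and R.~Raz. Two-query PCP with subconstant error. \emph{J. ACM}, 57(5), 2010.
\bibitem{NO12} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.
\bibitem{PRS95} L.~Pyber, V.~R\"odl, and E.~Szemer\'edi. Dense graphs without 3-regular subgraphs. \emph{J. Combin. Theory Ser. B}, 63(1), 1995.
\bibitem{Rao11} A.~Rao. Parallel repetition in projection games and a concentration bound. \emph{SIAM J. Comput.}, 40(6), 2011.
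\bibitem{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
\bibitem{RWZ} M.~Romero, M.~Wrochna, and S.~\v{Z}ivn\'y. Pliability and approximating Max-CSPs. \emph{J. ACM}, 70(6), 2023. arXiv:1911.03204.
\end{thebibliography}
}

\end{document}
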